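\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Ct}{\mathcal C}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Fr}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\divg}{div}
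\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A polynomial bound for the critical set]{A polynomial bound for the critical set\\ of harmonic functions near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic functions in a $C^1$-Dini domain of $\RR^d$ with zero boundary values in a ball. We prove that the $(d-2)$-dimensional Hausdorff measure of the critical set, boundary points included, grows at most polynomially in the frequency, with an exponent that depends only on $d$. The earlier bounds, due to Kenig and Zhao for $C^{1,\alpha}$ domains and to Jiang and Wang for Dini domains, are unspecified functions of the frequency. We do not reach the exponent $2$, which is known in the interior.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note asks how fast the critical set $\Ct(u)=\{X\in\overline D:\nabla u(X)=0\}$ of a harmonic function can grow with its frequency, near a piece of $\partial D$ on which $u$ vanishes. Kenig and Zhao bounded the $(d-2)$-dimensional measure of the singular set $\Ct(u)\cap\{u=0\}$ in $C^1$-Dini domains \cite{KZ1}, and showed that it can be infinite without the Dini condition \cite{KZ2}. In \cite{KZ3} they bounded the whole critical set in $C^{1,\alpha}$ domains, by a reduction to an interior theorem of Huang and Jiang \cite{HJ}. Jiang and Wang \cite{JW} have since extended this to Dini domains. In both results the dependence on the frequency is unspecified. The interior theorems behind them give at best $C^{\Lambda^2}$ for a doubling index $\Lambda$, as in the work of Naber and Valtorta \cite{NV}.

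Much more is known away from the boundary. Shen and Zhuge \cite{SZ} proved the bound $C\Lambda^2\log^2(2+\Lambda)$ for harmonic functions in a ball. Foster, Greilhuber, Jiang and Wang \cite{FGJW} then obtained the sharp bound $C\Lambda^2$ conjectured by Lin \cite{Lin}. These proofs use analyticity, which is lost at $\partial D$, and their estimates cannot be summed over a Whitney decomposition. Our result is a polynomial bound up to the boundary. The terms in its statement are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $p=p(d)$ with the following property. Let $D\subset\RR^d$ be a Dini domain in $B_{2R}(0)$ with parameter $\theta$, such that $\nabla\varphi(0)=0$ and $\theta(2R)\le 1/100$. Let $u\not\equiv0$ be harmonic in $D\cap B_{2R}(0)$ and vanish on $\partial D\cap B_{2R}(0)$. Then
\[ \Hm^{d-2}\big(\Ct(u)\cap B_R(0)\big)\le C\,\big(1+\Fr(0,2R)\big)^{p}, \]
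where $\Fr$ is the frequency \eqref{def:freq} and $C$ depends only on $d$, $\theta$ and $R$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item For $d\ge3$ one must have $p\ge2$. In a half space, $e^{\sqrt2mx_1}\sin(mx_2)\sin(mx_d)$ has frequency $O(m)$ and a critical set of measure comparable to $m^2$. Whether $p=2$ is admissible is not decided here; see the Appendix.
\item We estimate Hausdorff measure only. The bound on Minkowski content noted in \cite{KZ3} is not made polynomial.
\end{itemize}
\end{remark}

Two of the results above enter the proof. The first is applied on Whitney balls, where any polynomial bound would do. The second starts an induction and ensures that the quantities in it are finite.

\begin{theorem}[Theorem 1.2 in \cite{FGJW}]\label{thm:int}
If $d\ge3$ and $v$ is a non-constant harmonic function in $B_2\subset\RR^d$, then
$\Hm^{d-2}(\Ct(v)\cap B_1)\le C(d)\log^2\big(\sup_{B_2}|\nabla v|/\sup_{B_1}|\nabla v|\big)$.
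\end{theorem}

\begin{theorem}[Theorem 1.7 in \cite{JW}]\label{thm:JW}
Let $D$ be a $C^1$-Dini domain with $0\in\partial D$. Let $u\not\equiv0$ be harmonic in $D\cap B_{5R}(0)$ and vanish on $\partial D\cap B_{5R}(0)$. Then $\Hm^{d-2}(\Ct(u)\cap B_R(0))$ is bounded in terms of $d$, $R$, the Dini parameter and an upper bound for $\Fr(0,5R)$.
\end{theorem}

We argue by induction on a bound $N$ for the doubling index, as Logunov did for nodal sets \cite{Log}; see \cite{LMNN} for a boundary version. To get a polynomial, we may lose only a constant factor when $N$ drops to $(1-\delta)N$. In codimension two this drop can take arbitrarily many scales, with no gain along the way. Following the strategy of \cite{NV2,KZ1}, we control the flatness of the set of large index by the variation of the index. The new point is that the \emph{relative} variation suffices, with constants independent of $N$: where the index varies by $\eps N$, the set is flat up to $\sqrt\eps$. This is proved in Sections \ref{sec:carleman} and \ref{sec:flat}.

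In Section \ref{sec:axis} we show that beside such a flat set the index falls by a power of $\eps$, and that there are no critical points there once $\eps$ is polynomially small in $N$. Section \ref{sec:graph} places the set of large index near a Lipschitz graph, by a stopping time argument of David--Semmes type \cite{DS}. Section \ref{sec:proof} closes the induction.

\section{Preliminaries}\label{sec:prelim}

Until the last paragraph of Section \ref{sec:proof} we assume $k:=d-2\ge1$. We write $B_r(X)$ for balls in $\RR^d$, and $B(x,r)$ for balls in $\RR^{d-1}$ or $\RR^k$. A number is \emph{dyadic} if it is an integer power of $2$. Sums over radii and over $\lambda$ run over dyadic numbers. The width $\wid G$ of $G\subset\RR^{d-1}$ is the least thickness of a closed slab containing $G$.

\begin{defn}
Let $\theta$ be positive and nondecreasing on $(0,\infty)$, with $\int_0^1\theta(r)\,dr/r<\infty$. We call $D$ a \emph{Dini domain in $B_R(0)$ with parameter $\theta$} if it coincides there with $\{(x,x_d):x_d>\varphi(x)\}$, where $\varphi(0)=0$ and $|\nabla\varphi(x)-\nabla\varphi(x')|\le\theta(|x-x'|)$. We put $\hat x=(x,\varphi(x))$.
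\end{defn}

Let $u$ be harmonic in such a domain and vanish on the graph. Then $\nabla u$ is continuous up to the graph. On a smaller ball, its size and modulus of continuity are controlled by $\sup|u|$, $d$ and $\theta$ \cite{DEK}. We extend $u$ by zero, so that $u^2$ is subharmonic, and set
\begin{equation}\label{def:freq}
H(X,r)=\int_{\partial B_r(X)}u^2,\quad \Fr(X,r)=\frac{r\int_{B_r(X)}|\nabla u|^2}{H(X,r)},\quad h(X,r)=\frac12\log\int_{B_r(X)}u^2 .
\end{equation}
Call $X=\hat x+ae_d$ a \emph{star center for the radius $R$} if $a\ge R\theta(R)$. Then $(Y-X)\cdot n_D(Y)\ge0$ on $\partial D\cap B_R(X)$, where $n_D$ is the outer normal; this observation goes back to \cite{KN}. The Rellich identity (see \cite[Proposition 6.3]{KZ1}) therefore gives, for $r<R$,
\begin{equation}\label{eq:almgren}
r\,\partial_r\log H=d-1+2\Fr,\qquad \partial_r\Fr\ge\frac{2}{rH}\int_{\partial B_r(X)}|(Y-X)\cdot\nabla u-\Fr u|^2 .
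\end{equation}
So $\log H(X,r)$ is convex in $\log r$. The same holds for $h(X,r)$, because $e^{2h}=r\int_0^1H(X,tr)\,dt$.

For $x\in\RR^{d-1}$ put $h(x,r)=h(\hat x,r)$. For dyadic $r$ we define the doubling indices
\[ n(x,r)=\frac{h(x,2r)-h(x,r)}{\log2},\qquad n^*(x,r)=\sup\{n(x,r'):r'\le r,\ r'\text{ dyadic}\}. \]

\begin{defn}\label{def:class}
Fix a small $\delta>0$, a large dyadic $L$, and a parameter $\theta$ with $\sum_{r\le100L}\theta(r)\le\delta$. For $N\ge1$ we write $(u,D)\in\HH(N)$ if
\begin{itemize}
\item $D$ is a Dini domain in $B_{10L}(0)$ with parameter $\theta$, and $|\nabla\varphi|\le\delta$;
\item $u\not\equiv0$ is harmonic in $D\cap B_{10L}(0)$ and vanishes on $\partial D\cap B_{10L}(0)$;
\item $n^*(x,L)\le N$ for all $|x|\le L$.
\end{itemize}
\end{defn}

From now on $(u,D)\in\HH(N)$. The numbers $\delta$ and $L$ will be chosen depending only on $d$. Constants $C,c$ without subscripts depend on $d$, but not on $\delta,L,\theta,N$. The phrase ``$N$ large'' allows dependence on all fixed parameters, including $\theta$. Points and radii are understood to have size at most $L/100$, unless a larger range is stated.

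\begin{lemma}\label{lm:basic}
\begin{enumerate}
\item[(a)] For $|x|\le L$ and dyadic $r\le L$ we have $n(x,r/2)\le(1+C\theta(4r))\,n(x,r)$. Hence $n^*(x,r)\le(1+C\delta)\,n(x,r)$.
\item[(b)] If $X,X'\in\overline D\cap B_{r/10}(\hat x)$ and $r',r''\in[r/2,2r]$, then
\[ |h(X,r')-h(X',r'')|\le CN\Big(\frac{|X-X'|+|r'-r''|}{r}+\theta(8r)\Big). \]
\item[(c)] If $T\ge1$ and $T^2\delta\le1/10$, then on $[r/T,Tr]$ the function $h(x,\cdot)$ is within $C_TN\theta(8Tr)$ of a convex function of the logarithm of the radius.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=4r\theta(4r)$ and $X=\hat x+ae_d$. By convexity and inclusion of balls,
\[ h(x,r)\le h(X,r+a)\le t\,h(X,\tfrac r2-a)+(1-t)\,h(X,2r-a)\le t\,h(x,\tfrac r2)+(1-t)\,h(x,2r), \]
with $t=\frac12+O(\theta(4r))$. This does not use the bound $N$.

(b) Let $r'\le r''$, $X''=X+8r\theta(8r)e_d$ and $a=|X-X'|+8r\theta(8r)$. Both values lie between $h(X'',r'-a)$ and $h(X'',r''+a)$. By convexity, the logarithmic slope of $h(X'',\cdot)$ at radii below $3r$ is at most $(h(x,7r)-h(x,2r))/\log2\le3N$.

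(c) Use (b) to compare $\hat x$ with the star center $\hat x+Tr\theta(Tr)e_d$.
\end{proof}

Put $w(x,r)=|n(x,r)-n(x,r/2)|/N+\theta(8r)$. By part (a),
\begin{equation}\label{eq:budget}
\sum_{r\le r'\le L}w(x,r')\le 1-\frac{n(x,r/2)}{N}+C\delta .
\end{equation}
Let $J=J(d)\ge10^4$ be the dyadic constant to be fixed in Lemma \ref{lm:contract}. The \emph{relative pinching} at $x$ and dyadic radius $r$ is
\[ \eps(x,r)=\min\Big\{1,\sum_{J^{-4}r\le r'\le J^4r}w(x,r')\Big\}\quad\text{if }n(x,r)\ge N/2, \]
and $\eps(x,r)=1$ otherwise. If $\eps(x,r)<1$, then with $\nu=n(x,r)\in[N/2,N]$ and some $\alpha\in\RR$,
\begin{equation}\label{eq:affine}
|h(x,r')-\alpha-\nu\log r'|\le C_JN\eps(x,r)\qquad\text{for }J^{-4}r\le r'\le J^4r .
\end{equation}
For dyadic $r'$ this follows by summation, and Lemma \ref{lm:basic}(c) gives the radii in between.

Next we treat Whitney balls. We write $\m(\mathcal Z)=\Hm^k(\Ct(u)\cap\mathcal Z)$.

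\begin{lemma}\label{lm:whitney}
There is $q=q(d)$ such that, for $X=\hat x+re_d$,
\[ r\sup_{B_{r/8}(X)}|\nabla u|\ge e^{-CN^{q/2}}\sup_{B_{8r}(\hat x)}|u|\qquad\text{and}\qquad \m(B_{r/8}(X))\le CN^qr^k . \]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:int} it suffices to prove the first inequality. Let $r=1$, and put
\[ X_s=\hat x+se_d,\qquad a(s)=\sup_{B_{s/8}(X_s)}|u|,\qquad b(s)=\sup_{B_s(\hat x)}|u|. \]
Normalize $b(8)=1$. Convexity of $h(X_s,\cdot)$ at the radii $s/8,3s,6s$ gives $b(s)\le Ca(s)^tb(8s)^{1-t}$ for $s\le1$, with an absolute $t\in(0,1)$. Since $b(1)\ge e^{-CN}$, we get $a(1)\ge e^{-CN}$.

Let $u_0=u(X_1)$. We need a lower bound for $\sup_{B_{1/8}(X_1)}|u-u_0|$, so we may assume $|u_0|\ge a(1)/2$. We claim that $|u-u_0|\ge|u_0|/2$ somewhere in $B_{s/8}(X_s)$, for some $s=8^{-i}$ with $i\le C\log 2N$. Otherwise $a(s)\le2|u_0|$ for all these $s$, and iteration yields $b(s)\le C|u_0|$ after $C\log2N$ steps. After $C$ further steps, boundary H\"older continuity gives $|u(X_s)|<|u_0|/2$, a contradiction. Now apply the three spheres inequality to $u-u_0$ along a chain of $C\log 2N$ interior balls from $X_s$ to $X_1$.
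\end{proof}

We define boxes and the quantity to be estimated by
\[ \Q(x,r)=\{\hat z+ae_d:|z-x|\le r,\ 0\le a\le r\},\qquad F(N)=\sup_{\HH(N)}\m(\Q(0,1)), \]
with $\sup\emptyset=0$. The function $F$ is nondecreasing. It is finite by Theorem \ref{thm:JW}, since Caccioppoli's inequality bounds $\Fr(0,10)$ in terms of $N$. Rescaling gives $\m(\Q(x,r))\le r^kF(N)$ for dyadic $r\le1/2$.

\begin{corollary}\label{cor:cover}
Let $r\le1$ and $s\le1/2$ be dyadic, $|x|\le10$, and $\mathcal Z\subset\Q(x,10r)$. Suppose that $n^*(z',Lsr)\le N'$ whenever $\hat z+ae_d\in\mathcal Z$, $a\le sr$ and $|z'-z|\le Lsr$. Then
\[ \m(\mathcal Z)\le Cs^{-1}r^k\big(F(N')+N^q\big). \]
The hypothesis always holds with $N'=N$ and $s=1/2$.
\end{corollary}

\begin{proof}
Cover the part where $a\le sr$ by $Cs^{1-d}$ boxes $\Q(z,sr)$, with $z$ as in the hypothesis. Each rescales to the class $\HH(N')$. Cover the rest by the balls of Lemma \ref{lm:whitney}.
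\end{proof}

\section{Carleman estimate and the width of pinched sets}\label{sec:carleman}

Take a point $O\in\overline D$ as the origin. Write $Y=e^t\omega$, with $(t,\omega)$ in the cylinder $\RR\times\mathbb S^{d-1}$. Given $\nu\ge2$, put $d\sigma=\nu^{-1}|Y|^{-2\nu}u^2\,dY$. Integration by parts in the radius gives
\begin{equation}\label{eq:sigmaup}
\sigma(r_1\le|Y|\le r_2)\le\Big(1+2\log\frac{r_2}{r_1}\Big)\sup_{r_1\le r\le r_2}r^{-2\nu}e^{2h(O,r)} .
\end{equation}
The next lemma is H\"ormander's commutator argument \cite{Hor}. We give the proof because the dependence on the parameters matters.

\begin{lemma}\label{lm:carleman}
Let $U$ be a bounded open subset of the cylinder. Let $g$ be a function on $U$ whose derivatives of orders $1$ to $4$ are bounded by $Q\ge1$, and such that
\begin{equation}\label{eq:pseudo}
g_{tt}+\nabla^2g(\tau,\tau)\ge1\quad\text{for all unit vectors $\tau$ tangent to the sphere.}
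\end{equation}
Let $1\le\kappa\le c\nu/Q^2$. Suppose that $\psi=-(\nu-1)t+\kappa g$ has outer normal derivative $\partial_n\psi\le0$ on $U\cap\partial D$. Then, with $U_*=U\cap\{\dist(\cdot,\partial U)<1/Q\}$,
\[ \int_Ue^{2\kappa g}\,d\sigma\le CQ^2\int_{U_*}e^{2\kappa g}\,d\sigma . \]
\end{lemma}

\begin{proof}
We work on the cylinder and put $\mu=\nu-1$. The function $v=|Y|^{k/2}u$ solves $(\Delta-k^2/4)v=0$ in $D$, and $e^{2\psi}v^2\,dt\,d\omega=\nu e^{2\kappa g}d\sigma$. Let $\chi\in C_c^\infty(U)$ equal $1$ on $U\setminus U_*$, with $|\nabla^j\chi|\le CQ^j$ for $j\le2$, and with $\nabla\chi$ supported in the middle third of $U_*$. For $f=\chi e^\psi v$ we have $e^\psi(\Delta-k^2/4)(\chi v)=Sf+Af$, where
\[ S=\Delta+|\nabla\psi|^2-k^2/4,\qquad A=-2\nabla\psi\cdot\nabla-\Delta\psi . \]
Integrate by parts over upward translates of $D$, and pass to the limit using $u\in C^1(\overline D)$. This gives
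\[ 2\langle Sf,Af\rangle=\int\Big(4\nabla^2\psi(\nabla f,\nabla f)+4\nabla^2\psi(\nabla\psi,\nabla\psi)f^2-f^2\Delta^2\psi\Big)-2\int_{\partial D}\partial_n\psi\,(\partial_nf)^2 . \]
The boundary term is nonnegative, and $\nabla^2\psi=\kappa\nabla^2g$. With $a=1-g_{tt}$ we have
\begin{gather*}
\nabla^2g(\nabla f,\nabla f)\ge a|\nabla f|^2-CQ|f_t||\nabla f|,\qquad
\nabla^2g(\nabla\psi,\nabla\psi)+a|\nabla\psi|^2\ge\mu^2-C\mu\kappa Q^2,\\
\int a|\nabla f|^2=\int\Big(a|\nabla\psi|^2-\frac{ak^2}4+\frac{\Delta a}2\Big)f^2-\langle Sf,af\rangle,
\end{gather*}
where the first inequality uses \eqref{eq:pseudo}. Therefore
\[ \|Sf+Af\|^2\ge\|Sf\|^2+\|Af\|^2+3\kappa\mu^2\|f\|^2-C\kappa Q\big(\|f\|\|Sf\|+\|f_t\|\|\nabla f\|\big). \]
The definitions of $S$ and $A$ give
\[ \|\nabla f\|\le C\big(\mu\|f\|+\mu^{-1}\|Sf\|\big),\qquad \mu\|f_t\|\le\|Af\|+C\kappa Q\big(\|\nabla f\|+\|f\|\big). \]
As $\kappa Q^2\le c\nu$, the negative terms are absorbed, and $\mu^2\|f\|^2\le\|Sf+Af\|^2$. Finally $Sf+Af=e^\psi(2\nabla\chi\cdot\nabla v+v\Delta\chi)$. By Caccioppoli's inequality its norm is at most $CQ\mu\|e^\psi v\|_{L^2(U_*)}$.
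\end{proof}

It follows that an almost homogeneous solution cannot live only near the normal direction. Write $\omega=(\omega',\omega_d)$.

\begin{lemma}\label{lm:mass}
Let $\dist(O,\partial D)\le1/100$ and $1\le M\le c\nu$. If $|h(O,r)-\nu\log r|\le M$ for $1/3\le r\le3$, then the set $\mathcal T=\{|t|\le1,\ |\omega'|\ge1/8\}$ satisfies $\sigma(\mathcal T)\ge e^{-CM}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a large dimensional multiple of $M$. Integrating by parts in the radius,
\[ \int_{|t|\le1}e^{-2\kappa t^2}d\sigma\ge e^{-2M}\int_{-1}^1e^{-2\kappa t^2}dt-e^{2M-2\kappa}\ge e^{-\kappa/2}. \]
Take $U=\{|t|<1,\ |\omega'|<1/4,\ \omega_d>0\}\subset D$ and $g=2|\omega'|^2-t^2$. Condition \eqref{eq:pseudo} holds because $\nabla^2|\omega'|^2(\tau,\tau)=2\omega_d^2-2\tau_d^2\ge2-4|\omega'|^2$. We may assume $U_*\subset\mathcal T\cup\{|t|\ge3/4\}$. Also $U\cup\mathcal T$ contains $D\cap\{|t|<1\}$. Lemma \ref{lm:carleman} and \eqref{eq:sigmaup} now give
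\[ e^{-\kappa/2}\le Ce^{2M-7\kappa/8}+Ce^{\kappa/4}\sigma(\mathcal T). \qedhere \]
\end{proof}

\begin{lemma}\label{lm:width}
Let $G\subset\RR^{d-1}$ be convex, of diameter at most $r$. Let $M\ge1$ and $\nu\in[N/2,N]$. If $|h(x,r')-\alpha-\nu\log r'|\le M$ for all $x\in G$ and $r'\in[r/8,8r]$, then $\wid G\le CrM/N$.
\end{lemma}

\begin{proof}
We may take $r=1$, $\alpha=0$ and $M\le cN$. The width of a convex set is comparable to its inradius. So we suppose that $G$ contains a closed ball with center $x_0$ and radius $a\le1/100$, and we bound $a$.

Put $O=\hat x_0$. By Lemma \ref{lm:mass} there is a unit vector $e\in\RR^{d-1}$ with $\sigma(|t|\le1,\ \omega'\cdot e\ge1/10)\ge e^{-CM}$. Let $x=x_0+ae$. On this set $|Y-\hat x|\le e^{-a/60}|Y|$. Hence \eqref{eq:sigmaup}, used with the center $\hat x$, gives $e^{\nu a/30-CM}\le Ce^{2M}$. Thus $a\le CM/N$.
\end{proof}

Lemma \ref{lm:width} cannot give a width below $r/N$. For smaller widths we use \eqref{eq:almgren}, on sets small enough that the weights at different centers can be compared.

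\begin{lemma}\label{lm:fine}
Let $G\subset\RR^{d-1}$ have diameter at most $6r/\sqrt N$, and let $\eps(x,r)\le\eps\le1/N$ on $G$. Suppose that $\osc_{\conv G}h(\cdot,r')\le C_0$ for $10^{-4}r\le r'\le10^4r$. If $N$ is large, then $\wid G\le Cr\sqrt{\eps/N}$. Here $C$ may depend on $C_0$ and $J$.
\end{lemma}

\begin{proof}
Let $r=1$. Choose $x_0,\dots,x_{d-1}\in G$ spanning a simplex of nearly maximal volume. Its width $W$ is comparable to $\wid G$, and we may assume $W>0$. Let $T$ be the tangent plane at $\hat x_0$ raised by $C\eps$, so that the points $X_i\in T$ above $x_i$ are star centers for the radius $10^4$. Take their barycenter as the origin.

By \eqref{eq:affine} and Lemma \ref{lm:basic}(b), the convex function $h(X_i,\cdot)$ is within $CN\eps$ of an affine function of $\log r'$. So on a slightly smaller interval its slope is constant up to $CN\eps$. Since $r'H=2e^{2h}\,\partial h/\partial\log r'$, the convex function $\log H(X_i,\cdot)$ is also affine up to $CN\eps$. Hence $\Fr(X_i,r')=N_i+O(N\eps)$ on $[10^{-2},2\cdot10^3]$, for some constants $N_i$.

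By the oscillation hypothesis we can normalize $u$ so that $h=\nu\log r'+O(1)$ at the origin and at every $X_i$, with one $\nu\in[N/2,N]$. Then $r'H(X_i,r')\approx\nu r'^{2\nu}$. Put $\mathcal A=\{1/10\le|Y|\le10^3\}$, $\rho=\nu^{-1}|Y|^{-2\nu}$ and $\rho_i=\nu^{-1}|Y-X_i|^{-2\nu}$. From \eqref{eq:almgren},
\begin{equation}\label{eq:euler}
\int_{\mathcal A}|(Y-X_i)\cdot\nabla u-N_iu|^2\rho_i\le CN\eps,\qquad\int_{\mathcal A}u^2\rho_i\le C .
\end{equation}
Let $f_i=\nu\,Y\cdot X_i/|Y|^2$. Since $\nu|X_i|^2\le C$, we have $\rho_i\approx\rho\,e^{2f_i}$ on $\mathcal A$. Since $\sum f_i=0$, the second bound in \eqref{eq:euler} gives
\[ \sigma\big(\mathcal A\cap\{\max_i|f_i|>C_1\}\big)\le Ce^{-2C_1/d}\quad\text{for all }C_1>0. \]
By Lemma \ref{lm:mass} at the radii $1$ and $200$, the sets $\mathcal T$ and $\mathcal T'=\{73\le|Y|\le544\}$ have $\sigma$-measure at least $c$. Fix $C_1$ so that half of this remains in $\{\max|f_i|\le C_1\}$. Take a cutoff $\chi$ equal to $1$ on these two remaining parts, supported in $\mathcal A\cap\{\max|f_i|\le2C_1\}$, with $|\nabla\chi|\le C\sqrt N$.

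Define $b\in T$ by $b\cdot(X_i-X_0)=N_0-N_i$. Subtracting the expressions in \eqref{eq:euler} from one another, we get
\[ \int\chi^2|\nabla_Tu-bu|^2\rho\le CN\eps/W^2 . \]
Let $V=\nu Y_T/|Y|^2-b$, where $Y_T$ is the projection of $Y$ on $T$. Then $\nabla_T\rho=-2\rho(V+b)$, and the identity $\int\divg_T(\chi^2u^2\rho V)=0$ reads
\[ \int\chi^2|V|^2d\sigma=\int\chi^2\rho\,uV\cdot(\nabla_Tu-bu)+\int\Big(\chi\nabla\chi\cdot V+\frac12\chi^2\divg_TV\Big)d\sigma . \]
So $\int\chi^2|V|^2d\sigma\le CN\eps/W^2+CN$. On the other hand, $|V+b|\ge\nu/25$ on $\mathcal T$ and $|V+b|\le\nu/73$ on $\mathcal T'$. Thus $|V|\ge cN$ on one of the two sets, and $cN^2\le CN\eps/W^2+CN$.
\end{proof}

\section{Doubling index and critical points near an axis}\label{sec:axis}

\begin{defn}\label{def:conical}
Let $P\subset\RR^{d-1}$ be a $k$-plane meeting $B(x_0,r)$. We say that $u$ is \emph{$\lambda$-conical at $(x_0,r)$ with axis $P$} if $\theta(10^6r)\le\lambda$ and, for some $\alpha\in\RR$ and $\nu\in[N/2,N]$,
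\[ |h(x,r')-\alpha-\nu\log r'|\le\lambda N\quad\text{for }x\in P\cap B(x_0,10^4r),\ \ 10^{-4}r\le r'\le10^4r . \]
\end{defn}

\begin{prop}\label{prop:axis}
There is $m=m(d)\ge1$ such that the following holds for $N$ large. Let $u$ be $\lambda$-conical at $(x_0,r)$ with axis $P$. Let $Z=\hat z+ae_d\in\Q(x_0,5r)$ satisfy $a+\dist(z,P)\ge r/4$.
\begin{enumerate}
\item[(a)] If $N^{-1/2}\le\lambda\le c$ and $a=0$, then $n^*(z,r')\le C\lambda^{1/20}N$ for dyadic $r'\le\lambda^{1/20}r$.
\item[(b)] If $\lambda\le N^{-m}$, then $\nabla u(Z)\ne0$.
\end{enumerate}
\end{prop}

Part (b) rests on closeness to a polynomial of two variables, as in \cite{HHL,NV}. What we need is that the threshold be polynomial in $N$.

\begin{proof}
Let $T$ be the tangent plane at $\hat x_0$ raised by a large multiple of $\lambda r$, and lift $P$ to $T$. Take as origin the point of the lifted axis nearest to $Z$. After a rotation and a dilation we have coordinates $Y=(\zeta,y)\in\mathbb C\times\RR^k$ in which the axis is $\{\zeta=0\}$, $T=\{\im\zeta=0\}$, and $Z=(\zeta_0,0)$ with $|\zeta_0|=1$. In $B_{100}$ the boundary is a graph over $T$ with heights in $[-C\lambda,0]$ and slope at most $C\lambda$, and $Y\cdot n_D(Y)\ge\lambda$ on it. By Lemma \ref{lm:basic}(b) we can normalize $u$ so that
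\begin{equation}\label{eq:model}
|h((0,y),r')-\nu\log r'|\le C\lambda N\quad\text{for }|y|\le100,\ \ 1/100\le r'\le100 .
\end{equation}

\textbf{Step 1. Proof of (a).} We may assume $|Z-e_1|\le C\lambda$, where $e_1=(1,0)$. Put $\xi=\lambda^{1/20}$. Let $\omega_1$ and $\omega_y$ be the components of $\omega$ along $e_1$ and along the axis, and set
\begin{gather*}
\Phi=\cosh t-\omega_1=\frac{|Y-e_1|^2}{2|Y|},\qquad g=-20\log\Phi+t^2+\xi^{-5}|\omega_y|^2,\\
U=\{|t|<4,\ |\omega_y|<\xi^3,\ \Phi>\xi^2\}.
\end{gather*}
For a unit vector $\tau\perp\omega$, direct computation gives
\[ g_{tt}+\nabla^2g(\tau,\tau)=2-20\,\frac{1-\omega_1^2-\tau_1^2}{\Phi^2}+2\xi^{-5}\big(|\tau_y|^2-|\omega_y|^2\big). \]
Orthonormality of $\omega,\tau$ implies $1-\omega_1^2-\tau_1^2\le|\omega_y|^2+|\tau_y|^2$. So \eqref{eq:pseudo} holds in $U$.

Take $Q=\xi^{-9}$, and let $\kappa$ be a large dimensional multiple of $\lambda N$. Then $\kappa Q^2\le c\nu$. Since $g$ is even in $\im\zeta$, we have $|\partial_ng|\le CQ\lambda$ on $\partial D$. Hence $\partial_n\psi\le-c\nu\lambda+C\kappa Q\lambda\le0$, and Lemma \ref{lm:carleman} applies. Note that
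\[ U_*\subset\{|t|\ge3\}\cup\{|\omega_y|\ge\xi^3/2\}\cup\{\Phi\le2\xi^2\}. \]

By \eqref{eq:sigmaup} and Lemma \ref{lm:mass}, $\sigma(|t|\le4)\le e^{C\lambda N}$ and $\sigma(|t|\le1)\ge e^{-C\lambda N}$. Next cover $\{|t|\le4,\ |\omega_y|\ge\xi^3/2\}$ by $CN^d$ balls of radius $1/N$ centered in it. The ball centered at $Y=(\zeta,y)$ lies in $B_{r'}((0,y))$, where
\[ r'=\max\{|\zeta|,1/100\}+1/N\le(1-c\xi^6)|Y|+1/N . \]
By \eqref{eq:model} and $\lambda\ge N^{-1/2}$, the covered set has $\sigma$-measure at most $e^{-c\xi^6N}$.

Suppose that $\sigma(\Phi\le2\xi^2)\le e^{-\xi N}$. In $U$ we have $g\ge-20$ for $|t|\le1$, $g\le-26$ for $|t|\ge3$, and $g\le C\log(1/\xi)$ everywhere. Lemma \ref{lm:carleman} gives
\[ e^{-40\kappa-C\lambda N}\le CQ^2\Big(e^{-52\kappa+C\lambda N}+e^{C\kappa\log(1/\xi)}\big(e^{-c\xi^6N}+e^{-\xi N}\big)\Big). \]
This is false for our choice of $\kappa$, when $\lambda$ is small and $N$ is large. Hence $\sigma(B_{4\xi}(Z))\ge e^{-\xi N}$, and so $h(Z,4\xi)\ge-C\xi N$. Also $h(Z,r')\le h(0,1+r')\le C(r'+\lambda)N$ for $r'\le1$. Thus the doubling index at $z$ is at most $C\xi N$ at radii which are a fixed large multiple of $\xi$. Lemma \ref{lm:basic}(a) gives the smaller radii.

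\textbf{Step 2. Proof of (b).} Let $R=e^{10/N}$. By \eqref{eq:model}, $\int_{B_{R^2}}u^2\le C$. Estimates at the scale $1/N$ give $|\nabla u|\le N^C$ near $D\cap B_R$. So $|u|\le N^C\lambda$ on and below $T$ in $B_R$. Let $\tilde u$ be the bounded harmonic function in $B_R$ which is odd in $\im\zeta$ and equals $u$ on the upper hemisphere. By the maximum principle, $|u-\tilde u|\le N^C\lambda$ in the upper half ball. Therefore
\begin{equation}\label{eq:tilde}
\int_{B_{r'}((0,y))}\tilde u^2=2r'^{2\nu}+O(N^C\lambda)\quad\text{if $r'\ge1/2$ and }B_{r'}((0,y))\subset B_R .
\end{equation}

Expand $\tilde u=\sum P_j$ in homogeneous harmonic polynomials. Put $a_j=\int_{B_1}P_j^2$ and $t_j=5(2j+d-2\nu)/N$. Using \eqref{eq:tilde} with $y=0$ and $r'=1,e^{\pm5/N}$, we get $\sum a_j(\cosh t_j-1)\le N^C\lambda$. For all $j$ but at most one we have $|t_j|\ge5/N$, and then $\cosh t_j-1\ge cN^{-2}e^{|t_j|}$. Hence there is $l=\nu+O(1)$ with
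\[ \|\tilde u-P_l\|_{L^2(B_{\sqrt R})}\le N^C\lambda^{1/2}. \]
Let $e$ be a unit vector along the axis. Harmonic polynomials of different degrees are orthogonal on $B_1$, so
\[ \int_{B_1(e/N)}P_l^2\ge\int_{B_1}P_l^2+N^{-2}\int_{B_1}(\partial_eP_l)^2 . \]
Write $\mathcal E$ for any quantity bounded by $N^C\lambda^{1/4}$. By \eqref{eq:tilde}, $\|\partial_eP_l\|_{L^2(B_1)}=\mathcal E$. Homogeneity and interior estimates show that $\nabla_yP_l$ and $\nabla_y^2P_l$ are $\mathcal E$ on $B_R$. So $f(\vartheta)=P_l(e^{i\vartheta},0)$ satisfies $f''+l^2f=\mathcal E$ and $f(0)=0$. It follows that $P_l=b\im\zeta^l+\mathcal E$ on $B_R$, where $|b|\ge c$ because $a_l\ge1$. Thus
\[ u=b\im\zeta^l+\mathcal E\quad\text{in }D\cap B_{2/N}(Z). \]

Choose $m$ so that this last error is at most $1/N$. Then $|u|\le C|b|$ in this set. For small $s$, the oscillation of $u$ over $D\cap B_{s/N}(Z)$ is at least $c|b|s-2/N$. If $\nabla u(Z)=0$, the modulus of continuity of $\nabla u$ at the scale $1/N$ bounds the same oscillation by $|b|\,o(s)$, where $o(s)$ depends only on $d$ and $\theta$. Fixing $s$ small and then taking $N$ large gives a contradiction.
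\end{proof}

\section{Flatness of the set of large doubling index}\label{sec:flat}

To use the width estimates we must bound the oscillation of $h(\cdot,r)$ on convex hulls. We begin with a form of semiconvexity.

\begin{lemma}\label{lm:hull}
Let $x=\sum_{i=0}^dt_ix_i$ be a convex combination with $|x_i-x|\le s\le r/100$, and let $M\ge1+N(s^2/r^2+\theta(8r))$. Suppose that $h(x_i,r)\le\alpha+b_i$, with $0\le b_i\le N/100$. When $b_i>0$, suppose also that
\[ h(x_i,r')\le h(x_i,r)+\tfrac N2\log(r'/r)+M\quad\text{for }r/2\le r'\le r . \]
Then $h(x,r)\le\alpha+C\bar b+CM$, where $\bar b=\sum t_ib_i$.
\end{lemma}

\begin{proof}
Define $r_i$ by $r_i^2/r^2=1+4(\bar b-b_i)/N+4s^2/r^2+4\theta(8r)$. The point $X=\sum t_i\hat x_i$ is within $s\theta(s)$ of $\hat x$. So for $Y\in B_r(\hat x)$,
\[ \sum t_i\big(r_i^2-|Y-\hat x_i|^2\big)\ge r^2(1+4\theta(8r))-|Y-X|^2>0 . \]
Hence the balls $B_{r_i}(\hat x_i)$ cover $B_r(\hat x)$, and $h(x,r)\le\max_ih(x_i,r_i)+C$. If $r_i\ge r$, then $b_i\le\bar b+M$, and Lemma \ref{lm:basic}(b) gives $h(x_i,r_i)\le\alpha+C\bar b+CM$. If $r_i<r$, then $b_i>0$, and the hypothesis gives $h(x_i,r_i)\le\alpha+b_i+(\bar b-b_i)+2M$.
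\end{proof}

Let $r_j=2^{-j}$. The sets of large index are
\[ E_j=\{x:n^*(x,r_j)>(1-\delta)N\},\qquad j\ge0 . \]
They decrease with $j$. By Lemma \ref{lm:basic}(a), $n(x,r)\ge(1-C\delta)N$ if $x\in E_j$ and $r\ge r_j$.

\begin{lemma}\label{lm:crude}
Let $\eta_1>0$. If $\delta$ is small and $L,N$ are large, depending on $d$ and $\eta_1$, then $\wid\big(E_j\cap B(z,200r_j)\big)\le\eta_1r_j$ for all $j\ge0$ and $|z|\le10$.
\end{lemma}

\begin{proof}
Call this set $G$. Let $K$ be a large dyadic number and $M=1+N(K^{-2}+\delta\log K)$. Take $x\in\conv G$ and $x_0\in G$. By Lemma \ref{lm:basic}(b), $h(x,r)\ge h(x_0,r)-CM$ at $r=K^2r_j$. Since $n(x,r)\le N\le n(x_0,r)+C\delta N$, the same holds at all dyadic $r\in[r_j,K^2r_j]$. At radii comparable to $Kr_j$, Lemma \ref{lm:hull} with $b_i=0$ gives $h(x,r)\le\sup_Gh(\cdot,r)+CM$.

Together with Lemma \ref{lm:basic}(c), this shows that Lemma \ref{lm:width} applies to $\conv G$ at the radius $Kr_j$, with $\nu=N$ and error $CM$. So $\wid G\le Cr_j(K/N+1/K+K\delta\log K)$. Choose $K$ first, and then $\delta$, $L$ and $N$.
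\end{proof}

We need a sharper estimate, whose square can be summed over all scales. Fix orthogonal coordinates $x=(y,x_v)\in\RR^k\times\RR$, and write $\pi x=y$. Let $\Gamma$ be the graph of a $1$-Lipschitz function $\gamma:\RR^k\to\RR$.

We say that $G\subset\Gamma$ \emph{fills} $B(y_0,s)$ if $\pi G\subset B(y_0,s)$ and $\conv\pi G\supset B(y_0,s/2)$. In that case $\conv G$ lies within vertical distance $C\wid G$ of the graph of an affine function. Indeed, the unit normal $(e',e_v)$ of a thinnest slab satisfies $s|e'|\le\wid G+2s|e_v|$, so either $|e_v|\ge1/4$ or $\wid G\ge s/4$. Put
\[ \Omega(G,r)=\sup_{r/8\le r'\le8r}\ \osc_{\conv G}h(\cdot,r') . \]

\begin{lemma}\label{lm:contract}
There are dyadic constants $J$ and $K_0$, depending only on $d$, with the following property. Let $s\le r/K_0$, $\eps\le K_0^{-2}$ and $M=1+N(\eps+s^2/r^2)$. Suppose that $G'$ fills $B(y_0,s)$ and that $\eps(x,r)\le\eps$ on $G'$. Then every nonempty $G\subset G'$ satisfies
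\begin{gather}
\wid G\le Cr\big(\Omega(G,r)+C_JM\big)/N,\label{eq:wid}\\
\Omega(G,r')\le C(\log J)\,\Omega(G,r'')+C_JM\quad\text{for }r',r''\in[J^{-2}r,J^2r].\label{eq:extra}
\end{gather}
If moreover $\pi G\subset B(y_0,s/J)$, then
\begin{equation}\label{eq:contract}
\Omega(G,2r/J)\le\tfrac18\,\Omega(G',r)+C_JM .
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ is independent of $J$, and $K_0$ is large in terms of $J$. The estimate \eqref{eq:wid} follows from \eqref{eq:affine} and Lemma \ref{lm:width}.

Let $x\in\conv G$ and $x_0\in G$. By \eqref{eq:affine} and Lemma \ref{lm:basic}(c), the difference $h(x,\cdot)-h(x_0,\cdot)$ is within $C_JM$ of a convex function of the logarithm of the radius. Its absolute value is at most $\Omega(G,r'')$ on $[r''/8,8r'']$. By convexity it is at least $-C(\log J)\,\Omega(G,r'')-C_JM$ on $[r'/8,8r']$. Lemma \ref{lm:hull} with $b_i=0$ gives $h(x,\cdot)\le\sup_{x_0\in G}h(x_0,\cdot)+C_JM$ there. This proves \eqref{eq:extra}.

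For \eqref{eq:contract}, put $\Omega'=\Omega(G',r)$ and $b=\Omega(G',Jr)$. By \eqref{eq:extra}, $b\le C(\log J)\,\Omega'+C_JM$. By Lemma \ref{lm:basic}(b), $b\le N/100$. Let $x,x_0\in\conv G$ and $r'\in[Jr/8,8Jr]$. As $G'$ fills $B(y_0,s)$, there is $x_1\in\conv G'$ with $\pi x_1=\pi x_0+\frac J8(\pi x-\pi x_0)$. Put $\tilde x=(1-\frac8J)x_0+\frac8Jx_1$.

Write $x_1$ as a convex combination of $d$ points of $G'$. Apply Lemma \ref{lm:hull} with $b_i=b$ at these points and $b_0=0$ at $x_0$. It gives
\[ h(\tilde x,r')\le h(x_0,r')+Cb/J+C_JM . \]
Since $\pi\tilde x=\pi x$, we have $|x-\tilde x|\le C\wid G'$. So by \eqref{eq:wid} and Lemma \ref{lm:basic}(b),
\[ |h(x,r')-h(\tilde x,r')|\le C\Omega'/J+C_JM . \]
Thus $\Omega(G,Jr)\le CJ^{-1}(\log J)\,\Omega'+C_JM$. Using \eqref{eq:extra} once more, we obtain $\Omega(G,2r/J)\le CJ^{-1}(\log J)^2\,\Omega'+C_JM$. Now fix $J$ large.
\end{proof}

From here on $J$ and $K_0$ are dimensional constants. Put $e(y,r)=\eps((y,\gamma(y)),r)$. Given dyadic $s\le1$ and $\lambda\le1/K_0$, let $K=2^IK_0$ be the largest dyadic number not exceeding $\min\{1/\lambda,\sqrt N\}$. For $0\le i\le I$ let $s_i=J^is$ and $\rho_i=2^{-i}Ks_i$. If $s_I\le1$, define
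\begin{equation}\label{def:b}
b_\lambda(y_0,s)=\sum_{0\le i\le l\le I}\ \fint_{B(y_0,s_i)}\mathbf 1\{e(y,\rho_l)>4^l\lambda^2\}\,dy ;
\end{equation}
in this case $K_0s_l\le\rho_l\le K_0$ for all $l$. If $s_I>1$, put $b_\lambda(y_0,s)=1$.

\begin{prop}\label{prop:flat}
There is $c_0=c_0(d)\in(0,1/4)$ such that the following holds for $N$ large. If $b_\lambda(y_0,s)\le c_0$, then there is an affine function $\ell$ with $|\gamma-\ell|\le C\lambda s$ on $B(y_0,s)$, outside a subset of relative measure at most $b_\lambda(y_0,s)$.
\end{prop}

\begin{proof}
Let $G_i$ consist of the points $(y,\gamma(y))$ such that $y\in B(y_0,s_i)$ and $e(y,\rho_l)\le4^l\lambda^2$ for all $i\le l\le I$. Then $G_i\subset G_{i+1}$, and $\pi G_i$ omits a proportion at most $b_\lambda$ of $B(y_0,s_i)$. So $G_i$ fills this ball if $c_0$ is small. Since $\lambda\le1/K$ and $K^2\le N$, \eqref{eq:contract} gives
\[ \Omega(G_i,\rho_i)\le\tfrac18\,\Omega(G_{i+1},\rho_{i+1})+C4^iNK^{-2}. \]
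By Lemma \ref{lm:basic}(b), $\Omega(G_I,\rho_I)\le CN\le C4^INK^{-2}$. Iterating, $\Omega(G_0,\rho_0)\le CNK^{-2}$.

If $K=1/\lambda$, then \eqref{eq:wid} gives $\wid G_0\le C\rho_0K^{-2}=C\lambda s$. Otherwise $\sqrt N/2<K\le\sqrt N$ and $\lambda^2\le1/N$. Then by \eqref{eq:extra} the set $G_0$ satisfies the hypotheses of Lemma \ref{lm:fine}, with $r=\rho_0$, $\eps=\lambda^2$ and a dimensional $C_0$. Again $\wid G_0\le C\lambda s$. As $G_0$ fills $B(y_0,s)$, the claim follows.
\end{proof}

\section{Approximation by a Lipschitz graph}\label{sec:graph}

We use small constants $\tau\gg\eta\gg\eta_1\gg\delta$, chosen in this order, with $\tau$ and $\eta$ dyadic. We assume that $N$ is large and that Lemma \ref{lm:crude} holds for $\eta_1$.

\subsection{The stopping time construction}

Suppose that $S_0=E_0\cap\{|x|\le2\}$ is not empty. Choose a hyperplane $P_0$ within $\eta_1$ of every point of $E_0\cap B(0,200)$. Take the coordinates $(y,x_v)$ so that $P_0=\{x_v=0\}$ and $\pi0=0$. Put $\ell_{x,0}=0$ for $x\in S_0$.

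For $j\ge1$ and $x\in S_{j-1}\cap E_j$, choose a hyperplane $P_j(x)$ within $\eta_1r_j$ of every point of $E_j\cap B(x,200r_j)$. We call the pair $(x,j)$
\begin{itemize}
\item \emph{thin} if $E_j\cap B(x,10r_j)$ lies within $\tau r_j$ of a $(k-1)$-plane;
\item \emph{steep} if it is not thin, and $P_j(x)$ is not the graph of an affine function of slope at most $1/10$.
\end{itemize}
Let $S_j$ be the set of the remaining points $x$. For them $P_j(x)$ is the graph of an affine function $\ell_{x,j}$. We have
\begin{equation}\label{eq:graphlike}
|x-x'|\le2|\pi x-\pi x'|+\eta r_j\quad\text{for }x,x'\in S_j .
\end{equation}
To see this, compare both points with the graph of $\ell_{x,i}$, for the largest $i\le j$ such that $|x-x'|\le4r_i$.

If $(x,j)$ is not thin, then $E_j\cap B(x,10r_j)$ contains $k+1$ points, each at distance at least $\tau r_j$ from the affine span of the preceding ones. These points are close to all the planes chosen near $x$ at the levels $j$ and $j-1$. Hence those planes are within $C_\tau\eta_1r_j$ of $P_j(x)$ in $B(x,10^3r_j)$.

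For each $j\ge1$ take functions $\phi_{x,j}\ge0$, indexed by points $x\in S_j$ whose projections form a maximal $r_j$-separated subset of $\pi S_j$. We require that $\phi_{x,j}$ be supported in $B(\pi x,20r_j)$, that $|\nabla^i\phi_{x,j}|\le Cr_j^{-i}$ for $i\le 2$, and that $\sum_x\phi_{x,j}\le1$, with equality within distance $10r_j$ of $\pi S_j$. Define
\[ \gamma_0=0,\qquad\gamma_j=\gamma_{j-1}+\sum_x\phi_{x,j}\,(\ell_{x,j}-\gamma_{j-1}). \]
For $j\ge2$ we have $\gamma_{j-1}=\sum\phi_{x',j-1}\ell_{x',j-1}$ on the support of the $j$-th increment. So if $\eta_1$ is small in terms of $\tau$ and $\eta$, then for $i\le2$
\begin{equation}\label{eq:incr}
|\nabla^i(\gamma_j-\gamma_{j-1})|\le\eta r_j^{1-i},\qquad |\nabla^i(\gamma_j-\ell_{x,j})|\le\eta r_j^{1-i}\ \text{ on }B(\pi x,10r_j),\ x\in S_j .
\end{equation}
At a given $y$, at most one increment is nonzero after the last level $j$ with $\dist(y,\pi S_j)\le10r_j$. Hence $|\nabla\gamma_j|\le1/10+2\eta$. The limit $\gamma=\lim\gamma_j$ is $1$-Lipschitz and supported in $\{|y|\le12\}$. By \eqref{eq:incr}, on every ball of radius $s$ it is within $C\eta s$ of an affine function.

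The scale at which the construction stops is measured by the $1$-Lipschitz function
\[ \dd(y)=\inf\{|y-\pi x|+r_j:\ j\ge0,\ x\in S_j\}. \]
By \eqref{eq:incr} and the nesting of the sets $S_j$,
\begin{equation}\label{eq:near}
\dd(y)<r_j\quad\Longrightarrow\quad\dist\big((y,\gamma(y)),S_j\big)\le2r_j .
\end{equation}
With Lemma \ref{lm:basic}(b), this gives $n((y,\gamma(y)),r)\ge(1-C\eta)N$ for $\dd(y)/\eta\le r\le J^4K_0$. By \eqref{eq:budget}, the sum of $e(y,r)$ over $2J^4\dd(y)/\eta\le r\le K_0$ is at most $C\eta$. Therefore
\begin{equation}\label{eq:budget2}
\sum_{10^{-6}\dd(y)\le r\le K_0}\min\{e(y,r),\eta\}\le C\eta\log(1/\eta)\quad\text{for }|y|\le20 .
\end{equation}

\subsection{Packing estimates}

Let $\beta(y,s)^2=\inf_\ell s^{-2}\fint_{B(y,s)}|\gamma-\ell|^2$, where $\ell$ runs over affine functions.

\begin{lemma}\label{lm:beta}
With $C$ independent of $\tau$ and $\eta$,
\[ \int|\nabla\gamma|^2\le C\sum_s\int\beta(y,s)^2\,dy\le C\eta\log(1/\eta). \]
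\end{lemma}

\begin{proof}
The first inequality is the $L^2$ case of Dorronsoro's theorem \cite{Dor}. For the second, the scales $s>1$ contribute at most $C\|\gamma\|_2^2\le C\eta^2$. For $s\le1$ only $|y|\le13$ matters. If $s\le\dd(y)/100$, only increments with $r_j\ge\dd(y)/25$ are nonzero on $B(y,s)$. Then $\beta(y,s)\le C\eta s/\dd(y)$ by \eqref{eq:incr}, and these scales also contribute at most $C\eta^2$.

For the remaining scales we claim that
\begin{equation}\label{eq:weak}
\beta(y_0,s)^2\le C\sum_{\lambda\le\eta}\lambda^2\,b_\lambda(y_0,s).
\end{equation}
Let $\lambda_*$ be the largest dyadic $\lambda\le\eta$ with $b_\lambda>c_0$, or $0$ if there is none. For $\lambda_*<\lambda\le\eta$ let $\ell_\lambda$ be given by Proposition \ref{prop:flat}. Let $\ell_{2\eta}$ satisfy $|\gamma-\ell_{2\eta}|\le C\eta s$ on the whole ball. We have $|\ell_\lambda-\ell_{2\lambda}|\le C\lambda s$ on half of the ball, and hence on all of it. Put $\ell=\ell_{2\lambda_*}$, or $\ell=\lim\ell_\lambda$ if $\lambda_*=0$. Then $|\gamma-\ell|\le C\eta s$ on the ball, and for $\lambda_*<\lambda\le\eta$ the set $\{|\gamma-\ell|>C\lambda s\}$ has relative measure at most $b_\lambda$. This gives \eqref{eq:weak}.

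Now integrate \eqref{eq:weak} over $\{|y_0|\le13,\ \dd(y_0)\le100s\}$ and sum over $s\le1$. For each $\lambda$ there are at most $C\log(1/\lambda)$ scales $s$ with $s_I>1$. They contribute $C\eta^2\log(1/\eta)$ in total. For the other scales, the points $y$ in \eqref{def:b} satisfy $\dd(y)\le101s_i\le\rho_l$. By Fubini's theorem, their contribution is at most
\[ \sum_{l\ge0}(l+1)\int_{|y|\le14}\ \sum_{\dd(y)\le r\le K_0}\ \sum_{\lambda\le\eta}\lambda^2\,\mathbf 1\{e(y,r)>4^l\lambda^2\}\,dy . \]
The innermost sum is at most $C\min\{4^{-l}e,\eta^2\}\le C2^{-l}\min\{e,\eta\}$. We conclude by \eqref{eq:budget2}.
\end{proof}

For $j\ge1$ let $\Sigma_j$ be a maximal $r_j$-separated subset of $S_{j-1}$. For $x\in\Sigma_j$, we call $(x,j)$ \emph{$\lambda$-good} if $u$ is $\lambda$-conical at $(x,r_j)$ with an axis $P$ such that every point of $P\cap B(x,10r_j)$ is within $r_j/4$ of $S_j$.

\begin{lemma}\label{lm:count}
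For dyadic $\lambda\le c$, the sum of $r_j^k$ over the pairs $(x,j)$, $x\in\Sigma_j$, that are not $\lambda$-good is at most $C_\eta\lambda^{-5d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:graphlike}, the balls $\mathcal B=B(\pi x,10^5r_j)$, $x\in\Sigma_j$, have bounded overlap for each $j$, and $\#\Sigma_j\le Cr_j^{-k}$. So the levels with $r_j>\lambda^3$ contribute at most $C\log(1/\lambda)$. For the other levels put
\[ f_j(y)=\frac{\dd(y)}{r_j}+\beta(y,2^{20}r_j)^2+\sum_{r_j\le r\le r_j/\lambda^2}e(y,r). \]
We have $\dd\le10^6r_j$ on $\mathcal B$. Hence \eqref{eq:budget2} and Lemma \ref{lm:beta} give $\sum_{(x,j)}\int_{\mathcal B}f_j\le C_\eta\log(1/\lambda)$. It thus suffices to show that $(x,j)$ is $\lambda$-good when $\fint_{\mathcal B}f_j\le\lambda^{4d}$.

In that case the set $\mathcal G=\{y\in\mathcal B:f_j(y)\le\lambda^{2d}\}$ is $C\lambda^2r_j$-dense in $\mathcal B$. Since $\gamma$ is Lipschitz and $k+2=d$, the bound on $\beta$ gives an affine $\ell$ with $|\gamma-\ell|\le C\lambda^2r_j$ on $\mathcal B$. Let $P$ be its graph; it meets $B(x,r_j)$. Every point of $P\cap B(x,10^4r_j)$ is within $C\lambda^2r_j$ of a point $x'\in\Gamma$ above $\mathcal G$. By \eqref{eq:near} it is also within $r_j/4$ of $S_j$.

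For such a point $x'$, the index $n(x',r)$ varies by at most $N\lambda^{2d}$ over $r_j\le r\le r_j/\lambda^2$. For two such points, Lemma \ref{lm:basic}(b) shows that the values of $h$ and of $n$ at the radius $r_j/\lambda^2$ differ by at most $CN\lambda^2$. So at the radius $r_j$ they differ by at most $CN\lambda^2\log(1/\lambda)$. By \eqref{eq:affine} and Lemma \ref{lm:basic}(b), $u$ is $\lambda$-conical at $(x,r_j)$ with axis $P$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:F}
There are $\delta$, $L$ and $p_1$, depending only on $d$, such that $F(N)\le C(d,\theta)N^{p_1}$ for all $N\ge1$.
\end{prop}

\begin{proof}
Let $N$ be large, $(u,D)\in\HH(N)$, and $F_1=F((1-\delta)N)+N^q$. We write $C_*$ for constants that may depend on $\tau,\eta,\delta,L$. All of these will depend only on $d$. If $S_0$ is empty, Corollary \ref{cor:cover} gives $\m(\Q(0,1))\le C_*F_1$. Otherwise we use the construction of Section \ref{sec:graph}.

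\textbf{Step 1. Thin and steep pairs.} Among the thin pairs choose, in order of increasing $j$, a maximal family for which the balls $B(\pi x,r_j)$ are disjoint. Do the same for the steep pairs. By \eqref{eq:graphlike}, the boxes $\Q(x,8r_j)$ of the chosen pairs cover the boxes $\Q(x,2r_j)$ of all thin or steep pairs. Let $\mathcal W$ be the union of the chosen boxes.

The chosen thin pairs satisfy $\sum r_j^k\le C$. In one of their boxes, the points $\hat z+ae_d$ with $a\le\tau r_j$ and $\dist(z,E_j)\le\tau r_j$ are covered by $C\tau^{1-k}$ boxes of size $\tau r_j$. Corollary \ref{cor:cover} applies to the rest, with $s=\tau/L$ and $N'=(1-\delta)N$. So
\[ \m(\Q(x,8r_j))\le r_j^k\big(C\tau F(N)+C_*F_1\big). \]

If $(x,j)$ is steep, then $\ell_{x,j-1}$ has slope at least $1/20$. By \eqref{eq:incr} it is within $C\eta r_j$ of $\gamma$ on $B(\pi x,r_j)$, so $|\fint_{B(\pi x,r_j)}\nabla\gamma|\ge1/40$. By Lemma \ref{lm:beta}, the chosen steep pairs satisfy $\sum r_j^k\le C\eta\log(1/\eta)$. Each of their boxes has $\m\le Cr_j^k(F(N)+N^q)$, by Corollary \ref{cor:cover}.

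We now fix $\tau$ and then $\eta$ so small that these bounds add up to
\[ \m(\mathcal W)\le\tfrac12F(N)+C_*F_1 . \]
This also fixes $\eta_1$, $\delta$ and $L$.

\textbf{Step 2. The remaining points.} Let $Z=\hat z+ae_d\in\Q(0,1)\setminus\mathcal W$. If $a\le r_j$ and $\dist(z,S_j)\le r_j$ for all $j$, then $a=0$ and $z\in\Gamma$. Such points form a set of $\Hm^k$-measure at most $C$.

Otherwise let $j$ be the first level at which one of the two conditions fails. We claim that
\begin{equation}\label{eq:side}
a>r_j\qquad\text{or}\qquad\dist(z,E_j)\ge r_j .
\end{equation}
If not, there is $x'\in E_j\setminus S_j$ with $|x'-z|<r_j$. Then $x'\in S_0$, so $(x',i)$ is thin or steep for some $i\le j$. This gives $Z\in\Q(x',2r_i)\subset\mathcal W$, a contradiction.

By Corollary \ref{cor:cover}, the points with $j=0$ contribute at most $C_*F_1$. If $j\ge1$, then for some $x\in\Sigma_j$ the point $Z$ belongs to
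\[ \mathcal R(x,j)=\{\hat z+ae_d\in\Q(x,3r_j):\text{\eqref{eq:side} holds}\}. \]
Corollary \ref{cor:cover} with $s=1/(2L)$ always gives $\m(\mathcal R(x,j))\le C_*r_j^kF_1$. Fix a small dyadic $\lambda_0=\lambda_0(d)$. By Lemma \ref{lm:count}, the pairs that are not $\lambda_0$-good contribute at most $C_*F_1$.

If $(x,j)$ is $\lambda$-good with axis $P$, then $a+\dist(z,P)\ge r_j/2$ on $\mathcal R(x,j)$. So by Proposition \ref{prop:axis}(b), the $N^{-m}$-good pairs contribute nothing. For each remaining pair, let $\lambda\in[N^{-1/2},\lambda_0]$ be the least dyadic number in this range for which it is $\lambda$-good. Use Proposition \ref{prop:axis}(a), and Corollary \ref{cor:cover} with $s\approx\lambda^{1/20}/L$. Since $C\lambda^{1/20}\le\lambda^{1/40}$, we get
\[ \m(\mathcal R(x,j))\le C_*\lambda^{-1}r_j^k\big(F(\lambda^{1/40}N)+N^q\big). \]
Such a pair is not $\lambda^{3m}$-good. This follows from the minimality of $\lambda$ if $\lambda\ge2N^{-1/2}$, and from $\lambda^{3m}\le N^{-m}$ otherwise. By Lemma \ref{lm:count}, the pairs with a given $\lambda$ satisfy $\sum r_j^k\le C_*\lambda^{-15dm}$.

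\textbf{Step 3. The induction.} Add up the contributions, take the supremum over $\HH(N)$, and absorb the finite term $\frac12F(N)$. With $q_1=15dm+q+1$, we obtain for $N\ge N_0(d,\theta)$
\begin{equation}\label{eq:rec}
F(N)\le C_*F((1-\delta)N)+C_*\sum_{N^{-1/2}\le\lambda\le\lambda_0}\lambda^{-q_1}F(\lambda^{1/40}N)+C_*N^{q_1}.
\end{equation}
We may assume $\lambda_0^{1/40}\le1/2$ and $N_0\ge\max\{2,2C_*\}$. Choose $p_1\ge q_1+1$, depending only on $d$, such that
\[ C_*(1-\delta)^{p_1}+C_*\sum_{\lambda\le\lambda_0}\lambda^{p_1/40-q_1}\le\tfrac12 . \]
The bound $F(N)\le(1+F(N_0))N^{p_1}$ holds for $1\le N\le N_0$. By \eqref{eq:rec} it extends from any interval $[1,N_1]$ with $N_1\ge N_0$ to $[1,N_1/(1-\delta)]$. So it holds for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\ge3$, $R=1$, $H(0,2)=1$ and $\Lambda=2+\Fr(0,2)<\infty$. Choose $\varrho=\varrho(d,\theta)>0$ so small that the following holds at every point of $\partial D\cap B_{3/2}$. After a rigid motion and a dilation by $1/\varrho$, the first two conditions of Definition \ref{def:class} are satisfied, with the parameter $C\theta(C\varrho\,\cdot)$. Below, $C'$ may depend on $\varrho$.

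Subharmonicity gives $\|u\|_{L^2(B_2)}\le C$, and so $\|u\|_{H^1(B_2)}\le C\Lambda^{1/2}$. The trace inequality $H(0,2)\le C\|u\|_{L^2}\|u\|_{H^1}$ gives $\|u\|_{L^2(B_2)}\ge c\Lambda^{-1/2}$. By the Sobolev and H\"older inequalities, the points within $c\Lambda^{-d}$ of $\partial(D\cap B_2)$ carry at most half of this norm. Hence $|u|\ge c\Lambda^{-1/2}$ at some point farther from $\partial(D\cap B_2)$.

The set $D\cap B_2$ is star-shaped with respect to every point of $B_{1/4}(e_d)$. So the point just found can be joined to any Whitney ball of $D\cap B_2$ of radius comparable to $\varrho$ by a chain of at most $C\log\Lambda+C'$ Whitney balls. On these balls $|u|\le C'\Lambda^C$. The three spheres inequality gives $\sup|u|\ge\exp(-C'\Lambda^C)$ on the last ball.

By Lemma \ref{lm:basic}(a), the rescaled pairs therefore belong to $\HH(C'\Lambda^C)$. Proposition \ref{prop:F}, applied in $C'$ boxes, bounds the part of $\Ct(u)\cap B_1$ within $\varrho/2$ of $\partial D$ by $C'\Lambda^{Cp_1}$.

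Lemma \ref{lm:whitney} gives $\sup|\nabla u|\ge\exp(-C'\Lambda^C)$ on some Whitney ball of radius comparable to $\varrho$. Chains of at most $C'$ balls carry this bound to balls that cover the rest of $D\cap B_1$. There we apply Theorem \ref{thm:int}. All the exponents depend only on $d$, so the theorem is proved for $d\ge3$.

If $d=2$, regard $u$ as a function on $\RR\times D$. By the lower bound for $\|u\|_{L^2(B_2)}$ above, its frequency in the three-dimensional ball is at most $C\Lambda^2$. Each critical point in $B_1$ becomes a segment of length at least $1$ in $B_{5/4}$. The proof just given works equally with $B_{5/4}$ in place of $B_1$, and so it bounds the number of these points.
\end{proof}

\section*{Appendix}

We comment on the gap between Theorem \ref{thm:main} and the bound $C(1+\Fr)^2$, which we have neither proved nor disproved.

The loss comes mainly from \eqref{eq:rec}, where a factor $C_*$ is paid each time the index drops by the factor $1-\delta$. This forces $p_1\ge\log C_*/\log\frac1{1-\delta}$, whichever interior bound is used. To reach the exponent $2$ in this way, the sum of $r^{d-2}n(x,r)^2$ over the boxes of the covering would have to stay bounded through all generations.

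A reduction to a general interior theorem, as in \cite{KZ3}, is not expected to give the exponent $2$ either. Let $\phi$ be a Laplace eigenfunction with eigenvalue $\mu^2$ on a closed manifold. Then $\phi(x)\sin(\mu s)e^{\sqrt2\mu t}$ is harmonic on the product with $\RR^2$ and has doubling index $O(\mu)$. Its gradient vanishes wherever $\phi(x)=\sin(\mu s)=0$. A quadratic bound for all smooth coefficients would thus imply Yau's upper bound for nodal sets, to which the preprint \cite{OAI} gives a counterexample. A proof of the quadratic bound near the boundary would have to use that the equation has constant coefficients inside $D$.

\begin{thebibliography}{LMNN}

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\RR^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque 193 (1991).

\bibitem[DEK]{DEK} H. Dong, L. Escauriaza and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}, Math. Ann. 370 (2018).

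\bibitem[Dor]{Dor} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).

\bibitem[FGJW]{FGJW} B. Foster, J. Greilhuber, X. Jiang and Z. Wang, \emph{Sharp upper bounds for critical sets of harmonic functions}, arXiv:2612.11442.

\bibitem[HHL]{HHL} Q. Han, R. Hardt and F.-H. Lin, \emph{Geometric measure of singular sets of elliptic equations}, Comm. Pure Appl. Math. 51 (1998).

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963, Chapter VIII.

\bibitem[HJ]{HJ} Y. Huang and W. Jiang, \emph{Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients}, arXiv:2309.08089.

\bibitem[JW]{JW} W. Jiang and J. Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.

\bibitem[KZ1]{KZ1} C. Kenig and Z. Zhao, \emph{Boundary unique continuation on $C^1$-Dini domains and the size of the singular set}, Arch. Ration. Mech. Anal. 245 (2022).

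\bibitem[KZ2]{KZ2} C. Kenig and Z. Zhao, \emph{Examples of non-Dini domains with large singular sets}, Adv. Nonlinear Stud. 23 (2023).

\bibitem[KZ3]{KZ3} C. Kenig and Z. Zhao, \emph{A note on the critical set of harmonic functions near the boundary}, arXiv preprint, February 2024.

\bibitem[KN]{KN} I. Kukavica and K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem[Lin]{Lin} F.-H. Lin, \emph{Nodal sets of solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[Log]{Log} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018).

\bibitem[LMNN]{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili and F. Nazarov, \emph{The sharp upper bound for the area of the nodal sets of Dirichlet Laplace eigenfunctions}, Geom. Funct. Anal. 31 (2021).

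\bibitem[NV1]{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. 70 (2017).

\bibitem[NV2]{NV2} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017).

\bibitem[OAI]{OAI} OpenAI, \emph{Power-law violations of Yau's nodal upper bound}, preprint, September 2026, github.com/openai/math.

\bibitem[SZ]{SZ} Z. Shen and J. Zhuge, \emph{A near-quadratic bound for critical sets of harmonic functions}, arXiv:2611.29500.

\end{thebibliography}

\end{document}
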